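\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The number of integrable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is \emph{integrable} if it is isomorphic to the derived group of some
group. Let $F(x)$ be the number of groups of order at most $x$; it is known
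that $\log_2F(x)\sim\frac{2}{27}(\log_2x)^3$. We prove the following.
\begin{itemize}\itemsep0pt
\item The number of integrable groups of order at most $x$ is
$F(x)^{1/2+o(1)}$.
\item The number of perfect groups of order at most $x$ is $F(x)^{1/8+o(1)}$.
This closes the gap between the bounds found by Holt in 1989. The same estimate
holds for the groups which can be integrated arbitrarily often.
\item Every group $H$ with finite derived group has normal subgroups $N\le M$
such that $M/N$ is abelian, $|H:M|\le C$, and $N$ has at most
$\varepsilon\log_2|H'|+C$ generators, where $C$ depends only on
$\varepsilon>0$.
\end{itemize}
The last result is the main tool in the proofs of the other two.
\end{abstract}

\section{Introduction}

A group $H$ is an \emph{integral} of $G$ if $H'\cong G$, and $G$ is
\emph{integrable} if it has an integral. The question of which groups are
integrable goes back to Burnside~\cite{burnside} and
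B.~H.~Neumann~\cite{bhn2}. It was taken up systematically by Ara\'ujo, Cameron,
Casolo and Matucci~\cite{accm}, and in a sequel with Quadrelli~\cite{accmq}.
The orders for which all groups are integrable are known~\cite{accm}, as are the
integrable almost simple groups~\cite{bfm}, and integrability of a finite group
is decidable~\cite{kt}. These results do not say how restrictive the condition
is. Problem~10.3 of~\cite{accm} asks whether the proportion of integrable groups
among the groups of order $p^n$ tends to zero.

Throughout, groups are counted up to isomorphism and logarithms are to base~$2$.
By the theorems of Higman~\cite{higman}, Sims~\cite{sims} and
Pyber~\cite{pyber}, the number $F(x)$ of groups of order at most $x$ satisfies
\[\log F(x)=\left(\tfrac{2}{27}+o(1)\right)(\log x)^3.\]
Our main result, Theorem~\ref{t:main}, is that for integrable groups the
constant $\frac2{27}$ is replaced by $\frac1{27}$. So, on the logarithmic scale,
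\emph{the number of derived groups is the square root of the number of groups}.
No restriction is placed on the size of the integral. The same law holds for
groups of order $2^n$, which answers the problem just mentioned for $p=2$ and
gives the rate of decay. Frattini subgroups, which served as the model in the
search for a characterization of integrable groups in~\cite{accmq}, behave quite
differently: for them the constant is still $\frac2{27}$
(Proposition~\ref{p:frattini}).

The finite groups which can be integrated arbitrarily often are the central
products of a perfect group and an abelian group~\cite[Theorem~8.2]{accm}.
Counting them amounts to counting perfect groups. Holt~\cite{holt} obtained a
lower bound for the number of perfect groups with constant $\frac1{108}$, and an
upper bound with constant $\frac1{48}$; we know of no later improvement. We show
in Theorem~\ref{t:perfect} that $\frac1{108}$ is correct.

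Su and Xia~\cite{sx} and Li and Qiao~\cite{lq} have recently proved that almost
all finite groups are $2$-groups of class~$2$. The exceptional proportion
in~\cite{sx} is $O(2^{-c(\log x)^2})$. The classes we count are far smaller than
this error term, so a description of the typical group does not help to count
them. We need a description of \emph{every} group, and it has to apply to
integrals, whose order is not under control. This is provided by
Theorem~\ref{t:structure}: a group with finite derived group consists of a
normal subgroup with few generators, an abelian section, and a quotient of
bounded order. The use of a subgroup with few generators to capture commutators
originates in Sims's work on $p$-groups~\cite{sims}.

The square root arises as follows. We build a group one step at a time, and the
main cost of adjoining an element $v$ is the choice of the automorphism which it
induces, from a certain finite group $\mathcal A$. Consider the steps of
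$2$-power index. Either one choice of $v$ accounts for index at least~$4$, or we
can take $v=[y,t]$, where the action of $t$ is known and $t$ centralises $v$
modulo the group already built. In the second case the number of choices is
bounded both by $|\mathcal A:C_{\mathcal A}(t)|$ and by $|C_{\mathcal A}(t)|$,
and hence by $|\mathcal A|^{1/2}$.

Section~\ref{s:prelim} collects the results we quote, and Section~\ref{s:exs}
gives the lower bounds. The structure theorem is proved in
Section~\ref{s:structure}, and the upper bounds in
Sections~\ref{s:few}--\ref{s:perfect}. We end with some open problems.

\section{Preliminaries}
\label{s:prelim}

We write $d(B)$ for the least number of generators of a group $B$; if $B$ is
finite then $d(B)\le\log|B|$. Automorphisms act on the right, and
$[g,h]=g^{-1}g^h$. We quote three results.

\begin{theorem}[Bergman and Lenstra~\cite{bl}; see also
Schlichting~\cite{schlichting}]
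\label{t:bl}
For each positive integer $b$ there is a positive integer $c(b)$ with the
following property. If $S\le H$ and $|S:S\cap S^h|\le b$ for all $h\in H$, then
$H$ has a normal subgroup $K$ with $|S:S\cap K|\le c(b)$ and
$|K:S\cap K|\le c(b)$.
\end{theorem}

\begin{theorem}[B.~H.~Neumann~\cite{bhn1}, Wiegold~\cite{wiegold}]
\label{t:bfc}
There is a function $\nu$ such that, if all conjugacy classes of $H$ have size at
most $b$, then $|H'|\le\nu(b)$. In particular this holds if $|H:Z(H)|\le b$.
\end{theorem}

\begin{theorem}
\label{t:simple}
There are at most two finite simple groups of any given order. If $T$ is a
non-abelian finite simple group, then $d(T)\le2$, and
$\dim H^2(T,E)\le18\dim E$ for every prime $p$ and every finite
$\F_pT$-module~$E$.
\end{theorem}

The last assertion is due to Guralnick, Kantor, Kassabov and
Lubotzky~\cite{gkkl}. The others are standard consequences of the classification
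of finite simple groups.

We also use some standard cohomology (see~\cite{brown}). An extension with kernel
$U$ and quotient $K$ determines a homomorphism $K\to\Out(U)$, its
\emph{coupling}, and there are at most $|H^2(K,Z(U))|$ extensions with a given
coupling. Let $E$ be a finite $K$-module. Then $|H^1(K,E)|\le|E|^{d(K)}$, and
$|H^2(K,E)|\le|E|^s$ if $K$ has a presentation with $s$ relators. Also
$|H^2(K,E)|$ is at most the product of the numbers $|H^2(K,E_i)|$ over the
composition factors $E_i$ of $E$. Finally, if $U\unlhd K$, the
Lyndon--Hochschild--Serre spectral sequence gives
\begin{equation}
\label{e:lhs}
|H^2(K,E)|\le|H^2(K/U,E^U)|\cdot|H^1(K/U,H^1(U,E))|\cdot|H^2(U,E)^K|.
\end{equation}
For a $K$-module $U$, let $\Alt_K(U,E)$ be the group of $K$-equivariant
alternating bi-additive maps $U\times U\to E$.

\begin{lemma}
\label{l:abelian}
Let $U$ be a finite abelian normal subgroup of $K$, and $E$ a finite irreducible
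$K$-module. If $U$ acts non-trivially on $E$, then $H^i(U,E)=0$ for all $i\ge0$.
Otherwise $|H^2(U,E)^K|\le|E|^{d(U)}\,|\Alt_K(U,E)|$.
\end{lemma}

\begin{proof}
The module $E$ is a $p$-group for some prime $p$, and $O_p(U)$ acts trivially on
it. In the first case, therefore, $O_{p'}(U)$ has no non-zero fixed points. So
all its cohomology groups with coefficients in $E$ vanish, and hence so do those
of $U$. In the second case, use the natural exact sequence
\[0\to\Ext(U,E)\to H^2(U,E)\to\Hom(\Lambda^2U,E)\to0\]
and the bound $|\Ext(U,E)|\le|E|^{d(U)}$.
\end{proof}

It is convenient to work with infinite integrals, in which $G$ can be recognised
as the set of elements of finite order.

\begin{lemma}
\label{l:free}
An integrable group $G$ has an integral $H$ with $H/H'$ free abelian.
\end{lemma}

\begin{proof}
Let $H_0'=G$, and let $\pi$ map a free abelian group $A$ onto $H_0/G$. Put
$H=\{(h,a)\in H_0\times A: hG=\pi(a)\}$. Both projections are onto. Hence
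$H'=G\times1$, and this is the kernel of the projection onto $A$.
\end{proof}

\section{Some large families of groups}
\label{s:exs}

Our examples are variants of Higman's construction~\cite{higman}. Let $V$, $D$
and $W=\F_2^m$ be finite vector spaces over $\F_2$, and fix a bilinear map
$\beta:V\times V\to D$. For a linear map $\phi:D\to W$, let $P_\phi$ be the set
$V\times W$ with multiplication
\[(v,w)(v',w')=\bigl(v+v',\,w+w'+\phi(\beta(v,v'))\bigr).\]
This is a group in which $W$ is central, and the commutator of $(v,w)$ and
$(v',w')$ is $\phi(\beta(v,v')-\beta(v',v))$.

In our examples the elements $\beta(v,v')-\beta(v',v)$ span $D$. So $P_\phi'=W$
when $\phi$ is onto, which is the case for more than a quarter of all $\phi$ if
$\dim D\ge m$. Moreover, $\phi$ can be read off from the group together with the
tuple of elements given by fixed bases of $V$ and $W$. A group of order at most
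$2^n$ contains at most $2^{n^2}$ tuples of any given length not exceeding $n$.
Thus \emph{a group of order at most $2^n$ contains a copy of $P_\phi$ for at
most $2^{n^2}$ maps $\phi$}.

\begin{prop}
\label{p:lower}
At least $2^{n^3/27-O(n^2)}$ groups of order $2^n$ are derived groups of finite
$2$-groups.
\end{prop}

\begin{proof}
Take $V=\F_2^r$, $D=\F_2^{\binom r2}$ and $\beta(v,v')=(v_iv'_j)_{i<j}$. Let
$P=P_\phi$ with $\phi$ onto. Since $P'=W$ is central and $P/W$ has exponent~$2$,
\[(P\wr C_2)'=\{(a,b)\in P\times P:ab\in P'\}
=\{(a,aw):a\in P,\ w\in W\}\cong P\times W.\]
With $m=\lfloor n/6\rfloor$ and $r=n-2m$, this group has order $2^n$, and
$m\dim D=n^3/27-O(n^2)$.
\end{proof}

The next bound is Holt's~\cite{holt}. We include a proof for completeness.

\begin{prop}
\label{p:holt}
There are at least $2^{n^3/108-O(n^2)}$ perfect groups of order at most $2^n$.
\end{prop}

\begin{proof}
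Take $V=(\F_4^2)^s$, $D=\F_4^{\binom s2}$ and
$\beta(v,v')=(\det(v_i,v'_j))_{i<j}$. The simple group $\SL(2,4)$ preserves
$\beta$, so it acts on $P_\phi$, centralising $W$. As $[V,\SL(2,4)]=V$, the
semidirect product is perfect whenever $\phi$ is onto. With
$s=\lfloor n/6\rfloor$ and $m=\lfloor n/3\rfloor-6$, its order is
$60\cdot2^{4s+m}\le2^n$, and $m\dim_{\F_2}D=ms(s-1)=n^3/108-O(n^2)$.
\end{proof}

Eick~\cite{eick} proved that a finite group $G$ is the Frattini subgroup of a
finite group if and only if $\Inn(G)\le\Phi(\Aut(G))$. The analogous condition
$\Inn(G)\le\Aut(G)'$ is necessary for integrability, but not
sufficient~\cite[Section~3]{accmq}. The following result, taken with
Theorem~\ref{t:main}, shows how far from sufficient it is.

\begin{prop}
\label{p:frattini}
At least $2^{2n^3/27-O(n^2)}$ groups $G$ of order $2^n$ are Frattini subgroups
and satisfy $\Inn(G)\le\Aut(G)'$.
\end{prop}

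\begin{proof}
Take $P=P_\phi$ as in Proposition~\ref{p:lower}, now with $m=\lfloor n/3\rfloor$
and $r=n-m-1$. A given element outside $W$ is central for a proportion
$2^{-m(r-1)}$ of all $\phi$. So, discarding a proportion $o(1)$ of them, we may
assume that $Z(P)=P'=W$. Let $G=P\times\F_2$.

The automorphisms acting trivially on each factor of the series
$1\le G'\le Z(G)\le G$ form a normal $2$-subgroup $Q$ of $\Aut(G)$. For
$\chi\in\Hom(P,\F_2)$ and $w\in W$, it contains $(g,a)\mapsto(g,a+\chi(g))$ and
$(g,a)\mapsto(gw^a,a)$. Their commutator is $(g,a)\mapsto(gw^{\chi(g)},a)$, and
every inner automorphism is a product of maps of this form. So
$\Inn(G)\le Q'\le\Phi(Q)\le\Phi(\Aut(G))$, and Eick's theorem applies.
\end{proof}

\section{Groups with finite derived group}
\label{s:structure}

Both upper bounds rest on the following theorem. It applies, in particular, to
every finite group.

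\begin{theorem}
\label{t:structure}
For every $\varepsilon>0$ there is an integer $C$ such that every group $H$ with
finite derived group has normal subgroups $N\le M$ for which
\[|H:M|\le C,\qquad M/N\text{ is abelian},\qquad
d(N)\le\varepsilon\log|H'|+C.\]
\end{theorem}

Put $G=H'$ and $n=\log|G|$. For $S\le H$, let $\lambda(S)=\log|S\cap G|$. For a
positive integer $L$, call $S$ \emph{$L$-closed} if
\[\lambda(\langle S,Y\rangle)\le\lambda(S)+L|Y|\]
for every finite subset $Y$ of $H$.

\begin{lemma}
\label{l:closed}
\begin{enumerate}\itemsep0pt
\item[(a)] For every $U\le H$ there is a finite set $Y$ such that
$\langle U,Y\rangle$ is $L$-closed and
$\lambda(\langle U,Y\rangle)\ge\lambda(U)+L|Y|$. In particular $|Y|\le n/L$.
\item[(b)] If $S$ is $L$-closed, then $|S:S\cap S^h|\le2^L$ for all $h\in H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $Y$ to maximise $\lambda(\langle U,Y\rangle)-L|Y|$.

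(b) Let $G_1=\langle S,h\rangle\cap G$. Then $SG_1$ is a subgroup, and it contains
$S$ with index $|G_1:S\cap G|\le2^L$. It also contains $S^{h^{-1}}$, since
$[s,h^{-1}]\in G_1$ for $s\in S$. So $|S^{h^{-1}}:S^{h^{-1}}\cap S|\le2^L$. Now
conjugate by $h$.
\end{proof}

The proof of the theorem has four steps. The first is a pigeonhole argument over
scales, of the kind used for the strong regularity lemma for
graphs~\cite{afks}. The third follows an argument of P.~M.~Neumann~\cite{pmn}.

\begin{proof}[Proof of Theorem~\ref{t:structure}]
\emph{Step 1: choice of scale.}
Fix an integer $J\ge4/\varepsilon$. With the function $c$ of Theorem~\ref{t:bl},
define
\[L_1=J,\qquad c_i=c(2^{2L_i}),\qquad L_{i+1}=2c_i^2L_i.\]
Let $\psi_i$ be the largest value of $\lambda(S)$ over subgroups $S$ with
$d(S)\le2n/L_i$. Then $n\ge\psi_1\ge\psi_2\ge\cdots\ge0$, so
$\psi_i-\psi_{i+1}\le n/J$ for some $i\le J$. Put $L=L_i$ and $c=c_i$. Both are
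bounded in terms of $\varepsilon$.

Choose $S_0$ with $\lambda(S_0)=\psi_{i+1}$ and $d(S_0)\le2n/L_{i+1}$. By
Lemma~\ref{l:closed}(a), we obtain an $L$-closed subgroup $S$ by adjoining at
most $n/L$ elements to $S_0$. Then $d(S)\le2n/L$, so $\lambda(S)\le\psi_i$. Thus
\begin{equation}
\label{e:scale}
d(S_0)\le\frac{n}{c^2J},\qquad d(S)\le\frac{2n}{J},\qquad
\lambda(S)-\lambda(S_0)\le\frac nJ.
\end{equation}
By Lemma~\ref{l:closed}(b) and Theorem~\ref{t:bl}, there is $K\unlhd H$ with
$|S:S\cap K|\le c$ and $|K:S\cap K|\le c$.

\smallskip
\emph{Step 2: elements with few conjugates.}
Let $b=c^22^{2L(c+1)}$. Let $\Sigma$ be the set of elements of $H$ whose images
in $\overline H=H/(K\cap G)$ have at most $b$ conjugates. We claim that
\begin{equation}
\label{e:pigeon}
\text{for all $y_0,\dots,y_c\in H$ there are $j<k$ with $y_j^{-1}y_k\in\Sigma$.}
\end{equation}
Apply Lemma~\ref{l:closed}(a), with $2L$ in place of $L$, to
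$\langle S,y_0,\dots,y_c\rangle$. This gives a $2L$-closed subgroup
$S^*=\langle S,y_0,\dots,y_c,Y\rangle$. Since $S$ is $L$-closed,
\[\lambda(S)+2L|Y|\le\lambda(S^*)\le\lambda(S)+L(c+1+|Y|).\]
Hence $|Y|\le c+1$, and $|S^*\cap G:S\cap G|\le2^{2L(c+1)}$. As before, there is
$K^*\unlhd H$ with $|S^*:S^*\cap K^*|\le c$ and $|K^*:S^*\cap K^*|\le c$. The
first of these inequalities shows that $z=y_j^{-1}y_k\in K^*$ for some $j<k$.

All conjugates of $z$ lie in $z(K^*\cap G)$. For any subgroups $A_1,A_2,A_3$,
\[|A_1:A_1\cap A_3|\le|A_1:A_1\cap A_2|\,|A_2:A_2\cap A_3|.\]
Applying this along the sequence $K^*\cap G$, $S^*\cap G$, $S\cap G$, $K\cap G$,
we see that the image of $K^*\cap G$ in $\overline H$ has order at most
$c\cdot2^{2L(c+1)}\cdot c=b$. So $z\in\Sigma$, proving~\eqref{e:pigeon}.

\smallskip
\emph{Step 3: the subgroup $M$.}
The set $\Sigma$ contains $K\cap G$ and is closed under conjugation and
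inversion. So $M=\langle\Sigma\rangle$ is normal, and $|H:M|\le c$
by~\eqref{e:pigeon}. Every element of $M$ is a product of at most $2c$ elements of
$\Sigma$. For otherwise the initial segments of lengths $0,2,\dots,2c$ of a
shortest expression would contradict~\eqref{e:pigeon}. So the conjugacy classes
of $\overline M$ have size at most $b^{2c}$, and Theorem~\ref{t:bfc} gives
\[|(K\cap G)M':K\cap G|\le w,\qquad\text{where }w=\nu(b^{2c}).\]

\smallskip
\emph{Step 4: the subgroup $N$.}
Let $N=(K\cap M)M'$. Then $N\unlhd H$, $N\le M$, and $M/N$ is abelian. Also
$N\cap G=(K\cap G)M'$, so $\lambda(N)\le\lambda(S)+\log(cw)$.

The subgroup $D=S_0\cap K\cap M$ of $N$ has index at most $c^2$ in $S_0$. By
Schreier's bound and~\eqref{e:scale}, $d(D)\le c^2d(S_0)\le n/J$. Also
$\lambda(D)\ge\lambda(S_0)-2\log c$. Hence $N\cap G$ is generated by $D\cap G$
and at most
\[\lambda(N)-\lambda(D)\le n/J+\log(c^3w)\]
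further elements. Finally, the abelian group $KG/G$ has a subgroup of index at
most $c$ which lies in $SG/G$. So it is generated by at most $2n/J+\log c$
elements, and the same is true of its subgroup $NG/G$. Altogether
\[d(N)\le4n/J+\log(c^4w)\le\varepsilon n+\log(c^4w).\]
Since $c$ and $w$ are bounded in terms of $\varepsilon$, the theorem follows.
\end{proof}

\section{Groups with few generators}
\label{s:few}

Next we show that there are few possibilities for $N$. Let $\mathcal C(n)$ be the
class of finitely generated groups $B$ having a normal subgroup $\tau(B)$ of
order at most $2^n$ with $B/\tau(B)$ free abelian. Thus $\tau(B)$ is the set of
elements of finite order. For finite groups the next result is, apart from the
constant, a theorem of Lubotzky~\cite{lubotzky}, and our proof is in the same
spirit.

\begin{prop}
\label{p:few}
For $1\le k\le n$, the number of groups $B\in\mathcal C(n)$ with $d(B)\le k$ is at
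most $2^{25kn^2+O(n^2)}$, where the implied constant is absolute.
\end{prop}

\begin{proof}
We first show that, for such a group $B$ and a finite irreducible $B$-module $E$,
\begin{equation}
\label{e:h2}
\log|H^2(B,E)|\le\bigl(k^2+(k+22)\log|\tau(B)|\bigr)\log|E|.
\end{equation}
If $\tau(B)=1$, then $B$ has a presentation with at most $k^2$ relators.
Otherwise let $U\le\tau(B)$ be a minimal normal subgroup of $B$, put
$u=\log|U|$, and use~\eqref{e:lhs} and induction on $|\tau(B)|$. The module $E^U$
is $0$ or $E$, and the middle factor in~\eqref{e:lhs} is at most $|E|^{ku}$. So it
suffices to show that $|H^2(U,E)^B|\le|E|^{22u}$.

Suppose that $U$ is abelian. It is generated by the conjugates of one element
$u_0$, so a map $f\in\Alt_B(U,E)$ is determined by the homomorphism
$f(u_0,\cdot)$. Lemma~\ref{l:abelian} now gives the bound $|E|^{2u}$.

Suppose that $U=T_1\times\cdots\times T_s$ with each $T_i$ non-abelian simple. It
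is enough to prove that $|H^2(U,E_0)|\le|E_0|^{22s}$ for each finite irreducible
$U$-module $E_0$. If $E_0$ is trivial, then $H^2(U,E_0)=\bigoplus_iH^2(T_i,E_0)$
by the K\"unneth formula, since the $T_i$ are perfect, and
Theorem~\ref{t:simple} applies. Otherwise $E_0^{T_i}=0$ for some $i$.
Then~\eqref{e:lhs} for $T_i\unlhd U$, with Theorem~\ref{t:simple}, gives the bound
$|E_0|^{4s+18}$. This proves~\eqref{e:h2}. Its right-hand side is at most
$24kn\log|E|$.

Now build $B$ from the free abelian group $B/\tau(B)$ by successive extensions,
whose kernels $U_1,\dots,U_l$ are chief factors of $B$. Put $u_j=\log|U_j|$, so
that $\sum u_j\le n$. Each $U_j$ is a power of a simple group, so by
Theorem~\ref{t:simple} there are $2^{O(n^2)}$ choices for $B/\tau(B)$ and the
sequence $(U_j)$. At step $j$ there are at most $|\Aut(U_j)|^k\le2^{ku_j^2}$
couplings. Each gives at most one extension if $U_j$ is non-abelian, and at most
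$2^{24knu_j}$ if $U_j$ is abelian. Finally,
$\sum_j(ku_j^2+24knu_j)\le25kn^2$.
\end{proof}

\section{Integrable groups}
\label{s:main}

We can now prove the main theorem.

\begin{theorem}
\label{t:main}
The number of integrable groups of order at most $x$ is
\[2^{(1/27+o(1))(\log x)^3}=F(x)^{1/2+o(1)}.\]
The number of integrable groups of order $2^n$ is $2^{(1/27+o(1))n^3}$, and so is
the number of groups of order $2^n$ which are derived groups of finite
$2$-groups.
\end{theorem}

\begin{remark}
For groups of odd prime-power order there is no such saving. The groups $P_\phi$
of Proposition~\ref{p:lower} can be defined over $\F_p$. For $p$ odd and $\phi$
onto, $P_\phi$ is the derived group of its extension by the automorphism
$(v,w)\mapsto(-v,w)$. This gives $p^{2n^3/27-O(n^2)}$ integrable groups of order
$p^n$. They do not disturb the theorem because $(\log3)^2>2$, and this inequality
appears in the proof.
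\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:lower}, only the upper bound in the first statement remains
to be proved. Put $n=\log x$. Fix $\varepsilon$ with $0<\varepsilon<\frac12$, take
$C$ from Theorem~\ref{t:structure}, and let $k=\lfloor\varepsilon n\rfloor+C$. We
assume that $n$ is large, so that $k\le n$. Implied constants may depend
on~$\varepsilon$.

Let $G$ be integrable, with $|G|\le2^n$. By Lemma~\ref{l:free}, $G=H'$ for some
$H$ with $H/G$ free abelian. Every finitely generated subgroup $B$ of $H$ lies in
$\mathcal C(n)$, with $\tau(B)=B\cap G$. Take $N\le M$ as in
Theorem~\ref{t:structure}, so that $d(N)\le k$. Let $t_1,\dots,t_C$ represent all
the cosets of $M$ in $H$, with repetitions if necessary. Put
\[W=M',\qquad m=\log|W|,\qquad r=\log|N[M,H]:N|.\]
Since $W\le N\cap G$ and $[M,H]\le G$, we have
\begin{equation}
\label{e:mr}
m+r\le n.
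\end{equation}
Our plan is to reconstruct $N[M,H]$ from $N$ in small steps, then to reconstruct
$NG$, and finally to recover $G$ as $\tau(NG)$.

\smallskip
\emph{Step 1: a chain of normal subgroups.}
We define normal subgroups
\[N=B_0<B_1<\cdots<B_l=N[M,H]\]
of $H$. All of them lie in $M$. Suppose that $B=B_{j-1}$ has been defined, and
that the finite abelian group $V=N[M,H]/B$ is non-trivial. Choose $v\in[M,H]$ by
the first of the following rules which applies.
\begin{enumerate}\itemsep0pt
\item[(a)] If $V$ is not a $2$-group, choose $v$ so that $vB$ has odd prime order.
\item[(b)] If some element of $V$ has normal closure of order at least $4$ in
$H/B$, choose $v$ so that $vB$ is such an element.
\item[(c)] Otherwise $V$ has exponent $2$ and is central in $H/B$. Since $M/B$ is
abelian, $V$ is generated by the images of the commutators $[y,t_i]$ with
$y\in M$. Choose $v=[y,t_i]\notin B$.
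\end{enumerate}
Put $v_a=v^{t_a}$ for $1\le a\le C$, and $B_j=\langle B,v_1,\dots,v_C\rangle$. As
$M/B$ is abelian, $B_j/B$ is the normal closure of $vB$ in $H/B$.

Write $r_j=\log|B_j:N|$ and $\delta_j=r_j-r_{j-1}$. Then $\delta_j\ge\log3$ in
case~(a), $\delta_j\ge2$ in case~(b), and $\delta_j=1$ in case~(c). In particular
$l\le n$. The steps of type~(a) have odd index and precede all the others, so
$|B_{j-1}:N|$ is odd in case~(a).

The \emph{profile} of this construction consists of $m$, the sequence $(r_j)$,
the type of each step, and the index $i$ for each step of type~(c). There are
$2^{O(n^2)}$ profiles. We fix one.

\smallskip
\emph{Step 2: marked groups.}
Let $\mathbf B_j$ denote the group $B_j$ together with its subgroup $W$ and the
automorphisms $\theta_1,\dots,\theta_C$ induced by $t_1,\dots,t_C$. Let $f_j$ be
the number of isomorphism types of such structures $\mathbf B_j$ which arise from
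all $G$ and $H$ and all choices having our profile.

Proposition~\ref{p:few} bounds the number of possibilities for $B_0=N$. There are
at most $2^{n^2}$ choices for the subgroup $W$ of $\tau(N)$. Each $\theta_a$ acts
trivially on $N/\tau(N)$, so there are at most $2^{nk}$ choices for it. Thus
\begin{equation}
\label{e:start}
\log f_0\le25kn^2+O(n^2).
\end{equation}
We claim that
\begin{equation}
\label{e:step}
\log f_j\le\log f_{j-1}+\tfrac12mr_{j-1}\delta_j+mk+O(n).
\end{equation}

Fix a representative $(B,W,\theta_1,\dots,\theta_C)$ of one of the $f_{j-1}$
types, and identify $\mathbf B_{j-1}$ with it. Let $\alpha$ be the automorphism
of $B$ induced by $v$. We also record the following \emph{auxiliary data}.
\begin{enumerate}\itemsep0pt
\item[(i)] The kernel $\Lambda$ of the epimorphism $\Z^C\to B_j/B$ taking the
standard generators to $v_1B,\dots,v_CB$.
\item[(ii)] The values at $v_1,\dots,v_C$ of the relators in a presentation of
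$\Z^C/\Lambda$ on the standard generators. For each $\Lambda$ we fix in advance
one such presentation, with at most $C^2$ relators.
\item[(iii)] For all $a,a'$, an expression
$v_a^{t_{a'}}=b\,v_1^{e_1}\cdots v_C^{e_C}$ with $b\in B$ and
$0\le e_1,\dots,e_C<2^n$.
\item[(iv)] In case~(c), the element $[v,t_i]$. It lies in $B$ because $vB$ is
central in $H/B$.
\end{enumerate}
There are $2^{O(n)}$ subgroups of index at most $2^n$ in $\Z^C$. Since $v\in G$,
all the elements of $B$ recorded in (ii)--(iv) lie in $\tau(B)$. So there are
$2^{O(n)}$ possibilities for the auxiliary data.

The element $v_a$ acts on $B$ as $\theta_a^{-1}\alpha\theta_a$. These actions,
together with (i), (ii) and the relations of $B$, give a presentation of the
extension $B_j$. Then (iii) determines the action of each $t_{a'}$ on $B_j$. So
$\alpha$ and the auxiliary data determine $\mathbf B_j$ up to isomorphism.

\smallskip
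\emph{Step 3: the number of choices for $\alpha$.}
Fix the auxiliary data. Let $\mathcal A$ be the group of automorphisms of $B$
which leave $W$ invariant and act trivially on $B/W$. It is normalised by each
$\theta_a$. Since $[B,M]\le M'=W$, every element of $M$ induces an element of
$\mathcal A$; in particular $\alpha\in\mathcal A$. Considering the images of
generators, we have
\[\log|\mathcal A|\le m\,d(B)\le mk+m\,d(B/N).\]

In case~(a), $B/N$ has odd order, so
\[d(B/N)\le\frac{r_{j-1}}{\log3}\le\frac{r_{j-1}\delta_j}{(\log3)^2}
\le\tfrac12r_{j-1}\delta_j.\]
In case~(b), $d(B/N)\le r_{j-1}\le\frac12r_{j-1}\delta_j$. So~\eqref{e:step} holds
in these two cases.

In case~(c), put $\theta=\theta_i$, and consider the map
\[\partial:\mathcal A\to\mathcal A,\qquad\partial(\xi)=\xi^{-1}\xi^{\theta}.\]
Its non-empty fibres are cosets of $C_{\mathcal A}(\theta)$, so its image has size
$|\mathcal A:C_{\mathcal A}(\theta)|$. Since $v=[y,t_i]$ with $y\in M$, the
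automorphism $\alpha$ lies in the image of $\partial$. On the other hand,
$\partial(\alpha)$ is conjugation by the element $[v,t_i]$ recorded in~(iv), so
$\alpha$ lies in a prescribed fibre of $\partial$. The number of choices for
$\alpha$ is therefore at most
\[\min\bigl\{|\mathcal A:C_{\mathcal A}(\theta)|,\ |C_{\mathcal A}(\theta)|\bigr\}
\le|\mathcal A|^{1/2}\le2^{(mk+mr_{j-1})/2}.\]
As $\delta_j=1$, this completes the proof of~\eqref{e:step}.

\smallskip
\emph{Step 4: conclusion.}
We have $\sum_jr_{j-1}\delta_j\le r^2/2$, and~\eqref{e:mr} gives
$mr^2\le4n^3/27$. So, by~\eqref{e:start} and~\eqref{e:step},
\[\log f_l\le\tfrac14mr^2+26kn^2+O(n^2)
\le\left(\tfrac1{27}+26\varepsilon\right)n^3+O(n^2).\]

The centre of $H/[M,H]$ has index at most $C$. By Theorem~\ref{t:bfc},
\[|NG:B_l|\le|G:[M,H]|\le\nu(C).\]
Choose representatives in $G$ for the cosets of $B_l$ in $NG$. Given $B_l$, the
group $NG$ is determined by the quotient $NG/B_l$, the automorphisms of $B_l$
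induced by the representatives, and the factor set. Each of these automorphisms
is trivial on $B_l/\tau(B_l)$, and $d(B_l)\le2n$, so there are at most $2^{2n^2}$
choices for each. The factor set takes its values in $\tau(B_l)$. So each $B_l$
leads to $2^{O(n^2)}$ possibilities for $NG$, and hence for $G=\tau(NG)$.

Summing over the profiles, we find that there are at most
$2^{(1/27+26\varepsilon)n^3+O(n^2)}$ integrable groups of order at most $2^n$.
Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{Perfect and infinitely integrable groups}
\label{s:perfect}

\begin{theorem}
\label{t:perfect}
The number of perfect groups of order at most $x$ is
\[2^{(1/108+o(1))(\log x)^3}=F(x)^{1/8+o(1)}.\]
\end{theorem}

Theorem~\ref{t:structure} reduces this to an estimate for the cohomology of
perfect groups with an abelian normal subgroup of bounded index.

\begin{lemma}
\label{l:perfect}
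Let $K$ be a finite perfect group with an abelian normal subgroup $X$ of index at
most $C$, and let $r=\log|X|$. Then, for every finite $K$-module $E$,
\[\log|H^2(K,E)|\le\left(\frac{r^2}{16}+O(r+1)\right)\log|E|,\]
where the implied constant depends only on $C$.
\end{lemma}

\begin{proof}
We may assume that $E$ is irreducible, of characteristic $p$ say. If $X$ acts
non-trivially on $E$, then $H^2(K,E)=0$ by~\eqref{e:lhs} and
Lemma~\ref{l:abelian}. Otherwise, put $R=K/X$ and $Y=X/X^p$. The same two results
give
\[|H^2(K,E)|\le|E|^{C^2+Cr+r}\,|\Alt_R(Y,E)|.\]

We define submodules $0=V_0<V_1<\cdots<V_l$ of $Y$. If $Y/V_{j-1}$ has a
composition factor on which $R$ acts non-trivially, let $Q_j=V_j/V_{j-1}$ be a
submodule which is minimal subject to having such a factor. Otherwise stop. Put
$r_j=\log|V_j|$ and $\delta_j=\log|Q_j|$.

All proper submodules of $Q_j$ have only trivial composition factors, and so does
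their sum. So $Q_j$ has a unique maximal submodule, and the quotient $S$ is a
non-trivial irreducible module. In particular $Q_j$ is a cyclic module, whence
$\dim Q_j\le C$. Let $\End_R(S)=\F_q$ and $|S|=q^e$. Then $R$ induces a
non-trivial perfect subgroup of $\GL(e,q)$. So either $e\ge3$, or $e=2$ and
$q\ge4$. In both cases $e^2\log q\ge8$, and hence
\[\delta_j\ge e\log q\ge8/e.\]
For an irreducible module $S'$, the group $\Hom_R(Q_j,S')$ has order $q$ if
$S'\cong S$, and is zero otherwise. By left exactness, every finite
$\F_pR$-module $A$ therefore satisfies
\begin{equation}
\label{e:hom}
|\Hom_R(Q_j,A)|\le|A|^{1/e}\le|A|^{\delta_j/8}.
\end{equation}

Let $\mathcal F_j$ be the subgroup of $\Alt_R(Y,E)$ consisting of the maps which
vanish on $V_j\times V_j$. If $f\in\mathcal F_{j-1}$, then $v\mapsto f(v,\cdot)$
defines an $R$-homomorphism from $Q_j$ to $A=\Hom(V_{j-1},E)$, and
$|A|\le|E|^{r_{j-1}}$. If this homomorphism is zero, then the restriction of $f$ to
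$V_j\times V_j$ factors through $Q_j\times Q_j$. So~\eqref{e:hom} gives
\[|\mathcal F_{j-1}:\mathcal F_j|\le|E|^{r_{j-1}\delta_j/8+C^2}.\]
Since $\sum_jr_{j-1}\delta_j\le r^2/2$ and $l\le r$, we obtain
$|\mathcal F_0:\mathcal F_l|\le|E|^{r^2/16+C^2r}$.

Finally, $R$ acts on $Y/V_l$ as a perfect $p$-group, that is, trivially. So
$Y/V_l$ is a central subgroup of index at most $C$ in a quotient of $K$. This
quotient is perfect, so $|Y/V_l|\le\nu(C)$ by Theorem~\ref{t:bfc}. A map in
$\mathcal F_l$ is determined by its values on $Y_1\times Y$, where $Y_1$ is a
vector space complement to $V_l$. Hence $|\mathcal F_l|\le|E|^{r\log\nu(C)}$, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perfect}]
The lower bound is Proposition~\ref{p:holt}. Take $n$, $\varepsilon$, $C$ and $k$
as in the proof of Theorem~\ref{t:main}. Let $G$ be perfect of order at most
$2^n$, and apply Theorem~\ref{t:structure} to $G$ itself. Put $K=G/N$, $X=M/N$,
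$m=\log|N|$ and $r=\log|X|$, so that $m+r\le n$.

By Proposition~\ref{p:few}, there are at most $2^{25kn^2+O(n^2)}$ choices for $N$.
The group $K$ is determined by the abelian group $X$, the group $K/X$ of order at
most $C$, at most $C$ automorphisms of $X$, and a factor set. So there are
$2^{O(n^2)}$ choices for $K$. There are at most
$|\Aut(N)|^{d(K)}\le2^{kn^2}$ couplings $K\to\Out(N)$. For each of them,
Lemma~\ref{l:perfect} gives
\[\log|H^2(K,Z(N))|\le\frac{mr^2}{16}+O(n^2)\le\frac{n^3}{108}+O(n^2).\]
So there are at most $2^{(1/108+26\varepsilon)n^3+O(n^2)}$ possibilities for $G$.
Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{cor}
\label{c:infinite}
The number of groups of order at most $x$ which can be integrated $s$ times for
every $s$ is $F(x)^{1/8+o(1)}$.
\end{cor}

\begin{proof}
By~\cite[Theorem~8.2]{accm}, these are the central products of a perfect group
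$P$ and an abelian group $A$. They include the perfect groups. Given $P$, there
are $2^{O((\log x)^2)}$ choices for $A$ and for a normal subgroup of $P\times A$.
Now apply Theorem~\ref{t:perfect}.
\end{proof}

\section{Open problems}

\begin{problem}
The constant $C$ in Theorem~\ref{t:structure} grows very fast as
$\varepsilon\to0$, so our error terms are weak. Can they be reduced to
$O((\log x)^2)$ in the exponent? Is almost every integrable group a $2$-group of
class~$2$?
\end{problem}

\begin{problem}
Fix $s\ge2$. By Theorem~\ref{t:main} and Corollary~\ref{c:infinite}, the number of
groups of order at most $x$ which can be integrated $s$ times lies between
$F(x)^{1/8+o(1)}$ and $F(x)^{1/2+o(1)}$. What is the correct exponent? Is it
$\frac18$ for all large $s$?
\end{problem}

\begin{problem}
For an odd prime $p$, how many groups of order $p^n$ are derived groups of finite
$p$-groups?
\end{problem}

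\end{document}
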